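\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fl}{{\mathbb F}\ell}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\aS}{\widetilde{S}_n}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\het}{ht}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

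\title[Murnaghan--Nakayama rules for Steenrod operations]{Murnaghan--Nakayama rules for Steenrod operations in classical, affine, and quantum Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the action of the operators
$L_r=\sum_i x_i^{r+1}\partial/\partial x_i$ on the Schubert basis of the cohomology of the flag manifold, and on its equivariant version.
These operators lift the first Steenrod power and the Milnor primitives, and they determine all Steenrod operations.
The formula is a sum over ribbons in the Bruhat order.
We show that the $L_r$ deform to derivations of the quantum cohomology ring which obey the same rule in the quantum Bruhat order, and we prove the corresponding rule for $k$-Schur functions.
These results follow from one formula for the partial derivatives of the equivariant Schubert classes of the affine flag manifold.
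\end{abstract}

\maketitle

\section{Introduction}

A \emph{Murnaghan--Nakayama rule} expands the product of a Schubert class with a power sum $p_r=x_1^r+\dotsb+x_k^r$ as a signed sum over ribbons.
The power sums form an ideal in a larger Lie algebra, which also contains the vector fields
\[
  L_r\ =\ \sum_i x_i^{r+1}\frac{\partial}{\partial x_i}\qquad(r\geq 1),
  \qquad [L_r,p_s]=s\,p_{r+s},\quad [L_r,L_s]=(s-r)L_{r+s}.
\]
The power sums come from characteristic classes, and the $L_r$ come from cohomology operations.
They generate the Landweber--Novikov algebra over $\QQ$~\cite{BuSh,Wood}, and modulo a prime $p$ the operator $L_{p-1}$ is the Steenrod power $\calP^1$.
The matrix of $\calP^1$ in the Schubert basis carries information about how the Schubert cells are attached to one another.
We determine the matrices of all the $L_r$.

Multiplication by power sums is well understood in type A.
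Morrison and Sottile~\cite{MS} treated the flag manifold, and Benedetti, Bergeron, Colmenarejo, Saliola, and Sottile~\cite{BBCSS} treated its quantum cohomology.
The minimal intervals of the latter paper are our starting point.
There are also rules for $k$-Schur functions~\cite{BSZ}, for the affine flag manifold~\cite{Lee}, and for Chern classes of Schubert cells~\cite{FGX}.
Less is known about the vector fields.
Lenart~\cite{Lenart} computed their action on Grassmannians.
Duan and Zhao~\cite{DZ} gave a formula for Steenrod operations on any flag manifold in terms of Cartan numbers; it is an alternating sum which does not display the nonzero coefficients.
On Schubert polynomials, $L_{-1}$ was computed by Hamaker, Pechenik, Speyer, and Weigandt~\cite{HPSW}, and a formula equivalent to one for $L_1$ is due to Gaetz and Gao~\cite{GG}.
We know of no earlier closed formula on the flag manifold for $r\geq2$.

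We first give such a formula for every $r$, equivariantly (Theorem~\ref{T:classical}).
In ordinary cohomology, each coefficient of $L_r\frakS_u$ is either a signed count attached to one ribbon or a sign attached to two crossing ribbons (Corollary~\ref{C:explicit}).
This computes $\calP^1$ and the Milnor primitives at every prime, and it expresses every Steenrod operation as a sum over chains of ribbons (Corollary~\ref{C:Steenrod}).
Our main result (Theorem~\ref{T:quantum}) is that the same rule, read in the quantum Bruhat order, defines derivations of the quantum cohomology ring that satisfy the commutation relations of the $L_r$.
Under Peterson's isomorphism they come from operations on the homology of the affine Grassmannian, where the rule describes Virasoro-type operators on $k$-Schur functions (Corollary~\ref{C:kSchur}).

Sections~\ref{S:classical} and~\ref{S:quantum} present the classical and quantum rules.
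In Section~\ref{S:affine} we deduce both from a formula for the partial derivatives of affine Schubert classes (Theorem~\ref{T:derivative}), which we prove in Section~\ref{S:poles}.
The proof does not manipulate chains.
It bounds the poles of certain rational functions, after which a degree count forces them to vanish except on minimal intervals.
The device of studying an interval through the reflections that occur in it is due to Dyer~\cite{Dyer} and to Bergeron and Sottile~\cite{BS}.

\begin{remark}
We do not solve the central problem in this subject, which is to give a positive rule for all structure constants of the quantum cohomology of the flag manifold.
For ordinary cohomology, such rules were found recently~\cite{HY,Lam26}.
Also, our closed formulas concern first-order operators.
The formula that they imply for $\calP^k$ with $k>1$ involves cancellation.
\end{remark}

\section{A rule for Steenrod operations in cohomology}\label{S:classical}

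\subsection{Cohomology of the flag manifold}
Fix $n\geq2$, and write $[n]=\{1,\dotsc,n\}$ and $S=\ZZ[t_1,\dotsc,t_n]$.
The cohomology ring $H^*\Fl_n$ is the quotient of $\ZZ[x_1,\dotsc,x_n]$ by the ideal generated by the symmetric polynomials without constant term.
It has a basis of Schubert classes $\frakS_u$ for $u\in S_n$.
The equivariant cohomology $H_T^*\Fl_n$ has the $S$-basis of double Schubert polynomials $\frakS_u(x;t)$.
A class in $H_T^*\Fl_n$ is determined by its restrictions to the fixed points $y\in S_n$, which are given by $x_a\mapsto t_{y(a)}$.

Put $D_r=\sum_i t_i^{r+1}\partial/\partial t_i$.
By the chain rule, restriction to any fixed point carries $L_r+D_r$ to $D_r$.
Hence $L_r+D_r$ acts on $H^*_T\Fl_n$, and setting $t=0$ gives the action of $L_r$ on $H^*\Fl_n$.

\subsection{Minimal intervals and ribbons}\label{SS:ribbons}
Let $[u,w]$ be an interval of rank $m=\ell(w)-\ell(u)$ in the Bruhat order.
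A saturated chain
\begin{equation}\label{E:chain}
  u=y_0\lessdot y_1\lessdot\dotsb\lessdot y_m=w,\qquad y_l=y_{l-1}(a_l,b_l),\quad a_l<b_l,
\end{equation}
has a \emph{graph} on $[n]$ with edges $\{a_l,b_l\}$.
Counting fixed points as cycles, $u^{-1}w$ has at least $n-m$ cycles.
The interval is \emph{minimal} if it has exactly $n-m$.
Equivalently, the graph is a forest.
The components of this forest are then the cycles of $u^{-1}w$, and we call them the \emph{blocks} of $[u,w]$.

A block $A$ with $|A|>1$ is a \emph{ribbon} if, for some saturated chain and some $k$, every edge in $A$ satisfies $a_l\leq k<b_l$.
Its \emph{height} is $\het(A)=\#\{a\in A\mid a\leq k\}$.
Its \emph{gap} is the pair $(a,a')$ of consecutive elements of $A$ with $a\leq k<a'$.
Along such a chain, the entries in the positions of $A$ up to $k$ only increase and the other entries in $A$ only decrease.
Thus the height and the gap depend only on $u$ and $w$.
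In this language the Murnaghan--Nakayama rule reads as follows.

\begin{proposition}[\cite{MS}; see also~{\cite[Sect.~2]{BBCSS}}]\label{P:MN}
The coefficient of $\frakS_w$ in $\frakS_u\cdot(x_1^r+\dotsb+x_k^r)$ is zero unless $[u,w]$ is a minimal interval of rank $r$ with just one block $A$ that is not a singleton, and $A$ is a ribbon whose gap satisfies $a\leq k<a'$.
In that case it is $(-1)^{\het(A)-1}$.
\end{proposition}

A \emph{point} is a pair $(a,i)$, regarded as the value $i$ in position $a$.
For points $P=(a,i)$ and $Q=(b,j)$, let $\inv(P,Q)$ be $1$ if $(a-b)(i-j)<0$ and $0$ otherwise.
We attach weighted \emph{marked points} to the blocks of a minimal interval.
\begin{itemize}
\item A singleton $\{a\}$ has the marked point $(a,u(a))$, of weight $1$.
\item A ribbon with height $h$ and gap $(a,a')$ has the marked points $(a,u(a))$ and $(a',u(a))$, of weights $(-1)^{h-1}$ and $(-1)^h$ respectively.
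\item Any other block has no marked points.
\end{itemize}
An unordered pair $\{A,B\}$ of distinct blocks is \emph{full} if all other blocks are singletons, that is, if $|A|+|B|=m+2$.
For a full pair, define
\begin{equation}\label{E:kappa}
  \kappa(A,B)\ =\ \sum_{P,Q}\wt(P)\wt(Q)\inv(P,Q),
\end{equation}
where $P$ and $Q$ run over the marked points of $A$ and $B$, respectively.

\subsection{The rule for $H^*_T\Fl_n$}
Let $h_j$ be the complete symmetric polynomial, with $h_j=0$ for $j<0$.

\begin{theorem}\label{T:classical}
For $u\in S_n$ and $r\geq1$,
\[
 (L_r+D_r)\,\frakS_u(x;t)\ =\ \sum_{w}\ \sum_{\{A,B\}}\kappa(A,B)\;
   h_{r-\ell(w)+\ell(u)}\bigl(t_i\mid i\in u(A\cup B)\bigr)\;\frakS_w(x;t),
\]
the sum over all minimal intervals $[u,w]$ and their full pairs of blocks.
\end{theorem}

The proof is in Section~\ref{SS:affine}.

\begin{corollary}[Murnaghan--Nakayama rule for $L_r$]\label{C:explicit}
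The coefficient of $\frakS_w$ in $L_r\frakS_u$ is zero unless $[u,w]$ is a minimal interval of rank $r$ and one of the following holds.
\begin{enumerate}
\item The only block that is not a singleton is a ribbon $A$, with gap $(a,a')$.
The coefficient is then
\[
   (-1)^{\het(A)-1}\sum_{a<b<a'}\sgn\bigl(u(a)-u(b)\bigr).
\]
\item The only blocks that are not singletons are two ribbons $A$ and $B$, and their gaps $(a,a')$ and $(b,b')$ satisfy $a<b<a'<b'$.
The coefficient is then
\[
   (-1)^{\het(A)+\het(B)}\sgn\bigl(u(a)-u(b)\bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Setting $t=0$ in Theorem~\ref{T:classical} leaves the intervals of rank $r$.
Let $A$ be a ribbon with gap $(a,a')$, and let $(c,j)$ be a marked point of another block.
The difference
\[
  \inv\bigl((a,u(a)),(c,j)\bigr)-\inv\bigl((a',u(a)),(c,j)\bigr)
\]
equals $\sgn(u(a)-j)$ if $a<c<a'$, and is zero otherwise.
Summing over singletons gives (1).
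For two ribbons, name them so that $a<b$, and apply this to $(b,u(b))$ and $(b',u(b))$.
These points have opposite weights, so the total vanishes unless $b$ lies between $a$ and $a'$ and $b'$ does not.
This gives (2).
\end{proof}

Since $n$ is arbitrary, this is also an identity of Schubert polynomials.
It applies to every partial flag manifold of type A, whose Schubert classes are among the $\frakS_u$.

\begin{example}
We have $\frakS_{2143}=x_1(x_1+x_2+x_3)$, and
\[
  L_2\frakS_{2143}\ =\ \frakS_{51234}+\frakS_{4132}+\frakS_{216345}+\frakS_{3241}-\frakS_{31524}-\frakS_{23514}.
\]
For $w=3241$, the block $\{1,2,4\}$ is a ribbon with height $2$ and gap $(2,4)$, so the coefficient is $-\sgn(1-4)=1$.
For $w=31524$, the ribbons $\{1,4\}$ and $\{3,5\}$ have crossing gaps, so the coefficient is $\sgn(2-4)=-1$.\hfill$\diamond$
\end{example}

\subsection{Steenrod operations}
Let $p$ be a prime.
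Define operators $\calP^k$ on $H^*\Fl_n$ by
\[
  \sum_k\tau^k\calP^kf\ =\ f(x_1+\tau x_1^p,\dotsc,x_n+\tau x_n^p).
\]
By the Cartan formula, these reduce modulo $p$ to the Steenrod powers, or to $\mathrm{Sq}^{2k}$ when $p=2$.
The Milnor primitive $\calP^{\Delta_j}$ acts as the derivation with $x_i\mapsto x_i^{p^j}$~\cite{Wood}.

\begin{corollary}\label{C:Steenrod}
Modulo $p$, the operations $\calP^1$ and $\calP^{\Delta_j}$ are given by Corollary~\ref{C:explicit} with $r=p-1$ and $r=p^j-1$, respectively.
For every $k\geq 1$, we have over the integers
\[
  \calP^k\ =\ \sum_{j_1+\dotsb+j_s=k}\frac{(-p)^{k-s}}{j_1(j_1+j_2)\dotsb(j_1+\dotsb+j_s)}\;
  L_{j_s(p-1)}\dotsb L_{j_1(p-1)},
\]
the sum over all compositions of $k$.
\end{corollary}

\begin{proof}
The first statement holds because derivations are determined by their values on the $x_i$.
For the second, let $\Phi=\sum_k\tau^k\calP^k$.
The chain rule gives
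\[
  \frac{d\Phi}{d\tau}\ =\ \Bigl(\sum_i\frac{x_i^p}{1+p\tau x_i^{p-1}}\frac{\partial}{\partial x_i}\Bigr)\Phi .
\]
Thus $k\calP^k=\sum_{j\geq1}(-p)^{j-1}L_{j(p-1)}\calP^{k-j}$, and we iterate this recursion.
\end{proof}

\section{A rule for quantum cohomology}\label{S:quantum}

\subsection{The quantum Bruhat order}
The small quantum cohomology ring $qH^*\Fl_n$ has the $\ZZ$-basis $q^d\frakS_u$, for $d\in\NN^{n-1}$ and $u\in S_n$.
Write $q_{a,b}=q_a\dotsb q_{b-1}$.
The terms in the quantum Monk formula~\cite{FGP} define the \emph{quantum Bruhat order} on the symbols $q^dy$.
For $a<b$, it has the covers
\begin{align*}
  q^dy\ &\lessdot\ q^d\,y(a,b) &&\text{if }\ell(y(a,b))=\ell(y)+1 &&\text{(classical)},\\
  q^dy\ &\lessdot\ q^dq_{a,b}\,y(a,b)&&\text{if }\ell(y(a,b))=\ell(y)+1-2(b-a)&&\text{(quantum)}.
\end{align*}
It is ranked by $\ell(y)+2\sum_k d_k$.
Its intervals in which all covers straddle a fixed $k$ are studied in~\cite{BBCSS,CM}.
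We use the same covers when $d\in\ZZ^{n-1}$.

\subsection{Marked points}
An interval $[q^du,q^ew]$ of rank $m$ is \emph{minimal} if $u^{-1}w$ has exactly $n-m$ cycles.
Blocks, full pairs, ribbons, heights, and gaps are defined as in Section~\ref{SS:ribbons}.
The marked points must now keep track of degrees.
Put $\lambda_a(d)=d_a-d_{a-1}$, where $d_0=d_n=0$.

Choose a saturated chain in the interval.
If one of its covers starts at $q^fy$ and has the edge $\{a,b\}$ with $a<b$, give this edge the \emph{label}
\[
  \lambda_a(f)-\lambda_b(f)\quad\text{if the cover is classical},\qquad
  \lambda_a(f)-\lambda_b(f)+1\quad\text{if it is quantum}.
\]
For a ribbon with gap $(a,a')$, let $\Gamma$ be the sum of the labels along the path from $a$ to $a'$ in the forest.
Here a label is negated when its edge is traversed from the larger endpoint to the smaller one.
Write $z_a=u(a)+n\lambda_a(d)$.
\begin{itemize}
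\item A singleton $\{a\}$ has the marked point $(a,z_a)$, of weight $1$.
\item A ribbon with height $h$ and gap $(a,a')$ has the marked points $(a,z_a)$ and $(a',z_a-n\Gamma)$, of weights $(-1)^{h-1}$ and $(-1)^h$ respectively.
\end{itemize}
Other blocks have none.
We will see in Section~\ref{SS:proof_quantum} that the height, the gap, and $\Gamma$ do not depend on the chain.
For $P=(a,z)$ and $Q=(b,z')$ with $a<b$, set $\iota(P,Q)=\iota(Q,P)=\lceil (z-z')/n\rceil$.
For a full pair, define
\[
  \kappa^q(A,B)\ =\ \sum_{P,Q}\wt(P)\wt(Q)\,\iota(P,Q).
\]
When $d=e=0$, all labels vanish and $\kappa^q=\kappa$.

\subsection{The rule for $qH^*\Fl_n$}

\begin{theorem}\label{T:quantum}
For $r\geq1$, define a $\ZZ$-linear operator on $qH^*\Fl_n$ by
\begin{equation}\label{E:quantum}
  \calL_r(q^d\frakS_u)\ =\ \sum_{q^ew}\ \sum_{\{A,B\}}\kappa^q(A,B)\;q^e\frakS_w,
\end{equation}
the sum over all minimal intervals $[q^du,q^ew]$ of rank $r$ and their full pairs of blocks.
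Then $\calL_r$ is a derivation of the quantum product, it induces $L_r$ at $q=0$, and
$[\calL_r,\calL_s]=(s-r)\calL_{r+s}$.

Under Peterson's isomorphism, $(-1)^{r+1}\calL_r$ corresponds to the derivation $\calD_r$ of the homology of the affine Grassmannian that is defined in Section~\ref{SS:Gr}.
\end{theorem}

The proof is in Section~\ref{SS:proof_quantum}.

\begin{example}
In $qH^*\Fl_4$, the rule gives
\begin{align*}
  \calL_2\frakS_{2134}&=\frakS_{4123}+q_1\frakS_{1324},\\
  \calL_2\frakS_{3124}&=q_1(\frakS_{2314}+\frakS_{1423}),\\
  \calL_2\,q_1&=q_1(2\frakS_{3124}+\frakS_{2314}+\frakS_{1423}).
\end{align*}
For instance, the chain $2134\lessdot3124\lessdot q_11324$ shows that $\{1,2,3\}$ is a ribbon with height $1$, gap $(1,2)$, and $\Gamma=1$.
Its marked points are $(1,2)$ and $(2,-2)$, and the singleton has the marked point $(4,4)$.
Thus $\kappa^q=\lceil-2/4\rceil-\lceil-6/4\rceil=1$.

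As a check, apply $\calL_2$ to the relation $\frakS_{2134}*\frakS_{2134}=\frakS_{3124}+q_1$, using the Leibniz rule and the quantum Monk formula on the left.
Both sides give $2q_1(\frakS_{3124}+\frakS_{2314}+\frakS_{1423})$.\hfill$\diamond$
\end{example}

\begin{remark}
The relations of $qH^*\Fl_n$ are the integrals of the Toda lattice.
Polynomial vector fields that preserve the ideal of these integrals and satisfy commutation relations of this type are familiar there as master symmetries~\cite{Dam}.
The new content of Theorem~\ref{T:quantum} is the description in the Schubert basis.
\end{remark}

\section{Quantum equals affine}\label{S:affine}

\subsection{Affine Schubert classes}\label{SS:affine}
Let $\aS$ be the group of bijections $y\colon\ZZ\to\ZZ$ with $y(a+n)=y(a)+n$ and $\sum_{a\in[n]}(y(a)-a)=0$.
It is a Coxeter group with generators $s_0,\dotsc,s_{n-1}$, and it contains $S_n$; see~\cite[Sect.~8.3]{BB}.
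For $a\not\equiv b\pmod n$, the reflection $(a,b)$ exchanges $a+jn$ and $b+jn$ for all $j$.
When $a<b$, we have $y<y(a,b)$ if and only if $y(a)<y(b)$.
For points in $\ZZ^2$, we extend the definition of $\inv$ by
\[
  \inv\bigl((a,i),(b,j)\bigr)\ =\ \Bigl|\,\bigl\lfloor\tfrac{a-b}{n}\bigr\rfloor-\bigl\lfloor\tfrac{i-j}{n}\bigr\rfloor\,\Bigr|.
\]
This does not change when either point is translated by $(n,n)$.
The number of inversions of $y$ between the classes of two values $i$ and $j$, up to periodicity, is
\[
  \inv_{ij}(y)\ =\ \inv\bigl((y^{-1}(i),i),\,(y^{-1}(j),j)\bigr).
\]

A chain~\eqref{E:chain} in $\aS$ has a graph on $\ZZ/n\ZZ$.
An interval $[u,w]$ of rank $m$ is \emph{minimal} if the image of $u^{-1}w$ in $S_n$ has exactly $n-m$ cycles, that is, if this graph is a forest.
Each tree then lifts to a set $A$ of pairwise incongruent integers such that the reflections in that tree can be written as $(a_l,b_l)$ with $a_l,b_l\in A$.
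The set $A$ is unique up to translation by $n\ZZ$, and by Lemma~\ref{L:span} it does not depend on the chain.
We call these sets the \emph{blocks}.
With this convention, the definitions of ribbons, marked points, full pairs, and $\kappa$ in Section~\ref{SS:ribbons} apply verbatim.

Read the indices of the $t_i$ modulo $n$, and let $\aS$ act on $F=\QQ(t_1,\dotsc,t_n)$ by $y(t_i)=t_{y(i)}$.
In the twisted group algebra $F[\aS]$, the elements $\Delta_i=(t_{i+1}-t_i)^{-1}(s_i-1)$ satisfy the braid relations and have square zero.
Together with $S$ they generate the nil Hecke ring, which has an $S$-basis $\{\Delta_w\mid w\in\aS\}$.
Write
\[
  y\ =\ \sum_u\xi^u(y)\,\Delta_u\qquad\text{and}\qquad \Delta_w\ =\ \sum_y e_w(y)\,y .
\]
The function $\xi^u$ is the equivariant Schubert class of the affine flag manifold.
We use the following facts~\cite{Billey,KK,Kumar}.
The matrices $\xi$ and $e$ are triangular for the Bruhat order and are inverse to each other.
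The entry $\xi^u(y)\in S$ is homogeneous of degree $\ell(u)$, and
\begin{equation}\label{E:diagonal}
  \xi^y(y)\ =\ \pm\prod_{1\leq i<j\leq n}(t_i-t_j)^{\inv_{ij}(y)} .
\end{equation}
For $u,y\in S_n$, we have $\xi^u(y)=\frakS_u(t_{y(1)},\dotsc,t_{y(n)};t)$.

For $i\in[n]$, define
\[
  \eta_i(u,w)\ =\ \sum_y\frac{\partial\xi^u(y)}{\partial t_i}\,e_w(y),
  \qquad\text{so that}\qquad
  \frac{\partial\xi^u}{\partial t_i}\ =\ \sum_w\eta_i(u,w)\,\xi^w .
\]

\begin{theorem}\label{T:derivative}
We have $\eta_i(u,w)=0$ unless $u\leq w$ and $[u,w]$ is minimal.
In that case, let $A$ be the block for which $u(A)$ meets $i+n\ZZ$.
Then
\[
  \eta_i(u,w)\ =\ \sum_{B}\ \kappa(A,B)\prod_{\substack{j\in u(A\cup B)\\ j\not\equiv i}}\frac{1}{t_i-t_j},
\]
the sum over the blocks $B$ for which $\{A,B\}$ is full.
Moreover, $\kappa(A,B)$ does not change if the common value of the marked points of $A$ is replaced by any element of $u(A)$.
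\end{theorem}

We prove this in Section~\ref{S:poles}.
Put $c_r(u,w)=\sum_it_i^{r+1}\eta_i(u,w)$, so that $D_r\xi^u=\sum_wc_r(u,w)\xi^w$.
For $I\subseteq[n]$ we have the interpolation identity
\[
  \sum_{i\in I}\frac{t_i^{r+1}}{\prod_{j\in I\smallsetminus\{i\}}(t_i-t_j)}\ =\ h_{r+2-|I|}(t_i\mid i\in I).
\]
Hence $c_r(u,w)$ vanishes unless $[u,w]$ is minimal, and for a minimal interval of rank $m$,
\begin{equation}\label{E:cr}
  c_r(u,w)\ =\ \sum_{\{A,B\}\text{ full}}\kappa(A,B)\,h_{r-m}\bigl(t_j\mid j\in u(A\cup B)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:classical}]
Evaluate $D_r\xi^u=\sum_wc_r(u,w)\xi^w$ at $y\in S_n$.
Only the terms with $w\leq y$ survive, and these $w$ lie in $S_n$.
By~\eqref{E:cr}, the two sides of the asserted identity have the same restriction to every fixed point.
\end{proof}

\subsection{The affine Grassmannian}\label{SS:Gr}
Call $w\in\aS$ \emph{Grassmannian} if $w(1)<\dotsb<w(n)$.
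Each coset $yS_n$ contains a unique translation $[y]$.
In the group algebra over $F$ of the lattice of translations, put $\zeta_w=\sum_ye_w(y)[y]$.
This is zero unless $w$ is Grassmannian.
The remaining $\zeta_w$ form an $S$-basis of a subalgebra, which is the equivariant homology of the affine Grassmannian $\Gr$ of $SL_n$ with its Pontryagin product~\cite{Lam08,LS}.
Setting $t=0$ gives $H_*\Gr$.

Let $D_r$ act on the coefficients of this group algebra.
It is a derivation.
Differentiating the relation between the inverse matrices $\xi$ and $e$ gives
\begin{equation}\label{E:dual}
  D_r\,e_w(y)\ =\ -\sum_uc_r(u,w)\,e_u(y).
\end{equation}
So $D_r$ preserves the span of the $\zeta_w$ over $S$, as well as the ideal generated by the $t_i$.
Let $\calD_r$ be the derivation of $H_*\Gr$ induced by $-D_r$.
Then $[\calD_r,\calD_s]=(r-s)\calD_{r+s}$, and by~\eqref{E:cr},
\begin{equation}\label{E:Gr}
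  \calD_r\zeta_w\ =\ \sum_u\ \sum_{\{A,B\}\text{ full}}\kappa(A,B)\,\zeta_u,
\end{equation}
the sum over all Grassmannian $u$ for which $[u,w]$ is minimal of rank $r$.

Lam~\cite{Lam08} identified $H_*\Gr$ with $\ZZ[h_1,\dotsc,h_{n-1}]$.
This identification sends $\zeta_w$ to the $k$-Schur function indexed by $w$, where $k=n-1$.
In particular, $w_j=s_{j-1}\dotsb s_1s_0$ corresponds to $h_j$.

\begin{corollary}\label{C:kSchur}
The operator $\sum_{j\geq1}(j+r)\,p_j\,\partial/\partial p_{j+r}$ acts on $k$-Schur functions by the rule~\eqref{E:Gr}.
\end{corollary}

\begin{proof}
This operator is the derivation with $h_j\mapsto(j-r)h_{j-r}$.
It suffices to check that $\calD_r$ has the same values.
The Grassmannian elements below $w_j$ are $w_0=e,w_1,\dotsc,w_j$, so we may assume that $j\geq r$.
Put $i=j-r$.
The values of $w_i$ on $[n]$ are $0,1,\dotsc,i-1,i+1,\dotsc,n-1,n+i$, and $w_{l+1}=w_l(0,l+1)$.
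So $[w_i,w_j]$ is minimal, and $\{0,i+1,\dotsc,j\}$ is a ribbon of height $1$ with marked points $(0,i)$ and $(i+1,i)$.
Each singleton $(b,b-1)$ with $1\leq b\leq i$ contributes $1$.
Each singleton $(b,b)$ with $j<b<n$ contributes $0$.
The total is $j-r$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:quantum}}\label{SS:proof_quantum}
For $d\in\ZZ^{n-1}$ and $y\in S_n$, let $\langle q^dy\rangle\in\aS$ send $a\in[n]$ to $y(a)+n\lambda_a(d)$.
Call $d$ \emph{deep} if all differences $\lambda_{a+1}(d)-\lambda_a(d)$ are sufficiently large in terms of $n$ and $r$.
In that case $\langle q^dy\rangle v$, for $v\in S_n$, is Grassmannian exactly when $v$ is the identity.
We use two results of Lam and Shimozono; the first was announced by Peterson.

\begin{proposition}[{\cite[Thm.~9.2 and Prop.~4.4]{LS}}]\label{P:LS}
\mbox{}
\begin{enumerate}
\item The assignment $\zeta_{\langle q^dy\rangle}\mapsto q^d\frakS_y$, for $\langle q^dy\rangle$ Grassmannian, induces a ring isomorphism from the localization of $H_*\Gr$ at the classes of Grassmannian translations onto $qH^*\Fl_n[q_1^{-1},\dotsc,q_{n-1}^{-1}]$.
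\item Let $d$ be deep and $v\in S_n$.
The elements covered by $\langle q^dy\rangle v$ are of two kinds.
The \emph{near} ones are all $\langle q^{d'}y'\rangle v$ with $q^dy\lessdot q^{d'}y'$.
The \emph{far} ones have the form $\langle q^{d'}y\rangle(a,b)v$, where $1\leq a<b\leq n$ and $q^{d'}$ is $q^d$ or $q^dq_{a,b}$.
\end{enumerate}
\end{proposition}

By (1), $(-1)^{r+1}\calD_r$ gives a derivation $\calL'_r$ of the localized quantum cohomology ring.
These derivations satisfy $[\calL'_r,\calL'_s]=(s-r)\calL'_{r+s}$.
We show that $\calL'_r$ is given by~\eqref{E:quantum} for all $d\in\ZZ^{n-1}$.

Suppose first that $d$ is deep, and put $U=\langle q^du\rangle$.
Let $V$ be Grassmannian, with $[V,U]$ minimal of rank $r$.
Apply (2) along any saturated chain descending from $U$ to $V$.
As $V$ is Grassmannian, we obtain $V=\langle q^ew\rangle$, and the transpositions of the far steps multiply to the identity.
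Thus $u^{-1}w$ is the product of the transpositions of the near steps.
By minimality, all $r$ steps are near.
Conversely, a saturated chain from $q^du$ to $q^ew$ gives a descending chain of near steps.
Hence the intervals in~\eqref{E:Gr} correspond to those in~\eqref{E:quantum}, and so do their saturated chains.

We compare the coefficients.
A cover with edge $\{a,b\}$, $a<b$, and label $\mu$ multiplies the affine permutation on the right by the reflection $(a,b+n\mu)$.
So a block $A$ of $[q^du,q^ew]$ corresponds to a block
\[
  \widehat A\ =\ \{a+ng_a\mid a\in A\}
\]
of $[V,U]$, where $g_b-g_a$ is the label of the edge $\{a,b\}$ for $a<b$.
For any $a,b\in A$, the difference $g_b-g_a$ is within a bounded distance of $\lambda_a(d)-\lambda_b(d)$.
Therefore the bijection $A\to\widehat A$ reverses order.
It follows that $A$ is a ribbon with height $h$ and gap $(a,a')$ if and only if $\widehat A$ is a ribbon with height $|A|-h$ and gap $(a'+ng_{a'},\,a+ng_a)$.
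In particular $h$, $(a,a')$, and $\Gamma=g_{a'}-g_a$ do not depend on the chain.

Normalize $g_a=0$.
By the last assertion of Theorem~\ref{T:derivative}, we may give both marked points of $\widehat A$ the value $z_a=U(a)$, which lies in $U(\widehat A)=V(\widehat A)$.
Up to translation by multiples of $(n,n)$, they are then $(a,z_a)$ and $(a',z_a-n\Gamma)$.
Their weights are $(-1)^{|A|-h}$ and $(-1)^{|A|-h-1}$, which are $(-1)^{|A|-1}$ times the weights used for $A$.

Every marked point $(b,z)$ has $z$ within a bounded distance of $n\lambda_b(d)$.
So for marked points $P=(b,z)$ and $Q=(b',z')$ of different blocks with $1\leq b<b'\leq n$, we have $z<z'$ and $z\not\equiv z'$.
This gives $\inv(P,Q)=-\iota(P,Q)$.
As $|A|+|B|=r+2$ for a full pair, we conclude that
\[
   \kappa(\widehat A,\widehat B)\ =\ (-1)^{r+1}\kappa^q(A,B).
\]
Thus $\calL'_r(q^d\frakS_u)$ is given by~\eqref{E:quantum} when $d$ is deep.

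Now let $d$ vary, with $u$ fixed.
The intervals above $q^du$ are translates of those above $u$.
Under this translation a marked point $(b,z)$ becomes $(b,z+n\lambda_b(d))$, because the changes in the labels telescope along a path.
So the marked points are well defined for every $d$, and $q^{-d}$ times the right side of~\eqref{E:quantum} is an affine-linear function of $d$.
By the Leibniz rule, so is $q^{-d}\calL'_r(q^d\frakS_u)$.
These two functions agree for deep $d$, hence for all $d$.

Therefore $\calL'_r$ restricts to $\calL_r$ on $qH^*\Fl_n$.
Every term in~\eqref{E:quantum} is divisible by $q^d$, and $\kappa^q=\kappa$ when $d=e=0$.
So $\calL_r$ induces $L_r$ at $q=0$, by Theorem~\ref{T:classical}.\hfill$\Box$

\section{Derivatives of Schubert classes}\label{S:poles}

We prove Theorem~\ref{T:derivative}.
By triangularity, only the elements $y$ with $u\leq y\leq w$ contribute to $\eta_i(u,w)$.
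Fix an interval $[u,w]$ of rank $m\geq 0$ in $\aS$, and write $\eta_i=\eta_i(u,w)$.
This is homogeneous of degree $-m-1$.

\subsection{Chains in an interval}
In this subsection and the next it is useful to keep an extra variable $\delta$.
Put $\hat t_i=t_i$ for $i\in[n]$, and $\hat t_{i+n}=\hat t_i+\delta$.
The \emph{root} of the reflection $(a,b)$, for $a<b$, is $\hat t_b-\hat t_a$.

\begin{lemma}\label{L:span}
The linear span of the roots of the reflections $(a_l,b_l)$ is the same for all saturated chains~\eqref{E:chain} in $[u,w]$.
\end{lemma}

\begin{proof}
Bruhat intervals are shellable~\cite[Sect.~2.7]{BB}.
So any two saturated chains are connected by moves that change one element at a time.
It therefore suffices to show that the span of the roots of two distinct reflections is determined by their product $\sigma$.

If $\sigma$ is not a translation, then the two roots are independent modulo $\delta$.
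Their span is then the image of $\sigma-1$, acting by $\hat t_i\mapsto\hat t_{\sigma(i)}$.
If $\sigma$ is a translation, then it moves exactly two residue classes $a$ and $b$, and the span is that of $\hat t_b-\hat t_a$ and $\delta$.
\end{proof}

Consequently the graphs of all saturated chains have the same components, and in a minimal interval they give the same blocks.
Call the images of these components under $u$ the \emph{value classes}.
They partition $\ZZ/n\ZZ$, which we identify with $[n]$.
Every cover in $[u,w]$ exchanges two values in the same value class.
Since the graph has $m$ edges,
\begin{equation}\label{E:rank}
   m\ \geq\ \sum_{I}(|I|-1),
\end{equation}
the sum over the value classes.
Equality holds exactly when $[u,w]$ is minimal.

For a block $A$ of a minimal interval and $y\in[u,w]$, let $y_A\in S_{|A|}$ be the pattern of the bijection $y\colon A\to u(A)$.

\begin{lemma}\label{L:flatten}
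If $[u,w]$ is minimal, then $y\mapsto(y_A)_A$ is an isomorphism from $[u,w]$ onto $\prod_A[u_A,w_A]$.
\end{lemma}

\begin{proof}
The map is a bijection from the coset of $u$ by the group of permutations of the blocks onto $\prod_AS_{|A|}$.
This coset contains $[u,w]$, by Lemma~\ref{L:span}.
For $a<b$ in a block, multiplication by $(a,b)$ raises $y$ in $\aS$ exactly when it raises $y_A$.
So any chain in the product lifts to a chain in $\aS$.

It follows that covers in $[u,w]$ map to covers, and hence that $\prod_A[u_A,w_A]$ has rank $m$.
Each of its maximal chains lifts to a chain of length $m$ from $u$ to $w$, which must be saturated.
Thus the two posets have the same maximal chains.
\end{proof}

In particular, $A$ is a ribbon of $[u,w]$ if and only if $[|A|]$ is a ribbon of $[u_A,w_A]$, and then their heights and gaps correspond.

\subsection{Normalized restrictions}
Put $g(y,y')=\xi^y(y')/\xi^{y'}(y')$.
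This matrix is unitriangular; let $\bar g$ be its inverse.
Then $e_w(y)=\bar g(y,w)/\xi^y(y)$.
Define
\[
  \varepsilon(y)\ =\ \xi^u(y)\,e_w(y)\ =\ g(u,y)\,\bar g(y,w),
\]
which is homogeneous of degree $-m$.
Let $\calO\subset F$ be the $\QQ$-algebra generated by the elements $(t_i-t_j)^{\pm1}$, for $i\neq j$ in the same value class.

\begin{lemma}\label{L:g}
\mbox{}
\begin{enumerate}
\item For $y,y'\in[u,w]$, both $g(y,y')$ and $\bar g(y,y')$ lie in $\calO$.
\item If $[u,w]$ is minimal, then $\varepsilon(y)=\prod_A\varepsilon_A(y_A)$.
Here $\varepsilon_A$ is the function $\varepsilon$ for the interval $[u_A,w_A]$ in $S_{|A|}$, written in the variables $t_i$ for $i\in u(A)$, taken in increasing order of $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\xi^y$ and $g$ are the specializations at $\delta=0$ of the Kostant--Kumar functions defined with the variables $\hat t_i$.
No root vanishes under this specialization, so it suffices to work with the $\hat t_i$.
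Let $\rho$ be the sum of the affine fundamental weights.
The Chevalley formula~\cite[Thm.~11.1.7]{Kumar} states that
\begin{equation}\label{E:Chevalley}
   (y\rho-y'\rho)\,g(y,y')\ =\ \sum_{y\lessdot y(a,b)}(b-a)\,g\bigl(y(a,b),y'\bigr),
\end{equation}
where $a<b$, and we have $y\rho-y(a,b)\rho=(b-a)(\hat t_{y(b)}-\hat t_{y(a)})$.
For $y<y'$, the linear form $y\rho-y'\rho$ is a sum of such terms along a chain, so it is nonzero.
Together with $g(y',y')=1$, the recursion determines $g$.

It shows that $g(y,y')$ is unchanged when a constant is added to all the variables of one value class.
By~\eqref{E:diagonal}, after setting $\delta=0$ its denominator is a product of differences $t_i-t_j$.
The invariance forces $i$ and $j$ to lie in the same value class, and it forces the numerator to be a polynomial in such differences.
So $g(y,y')\in\calO$.
Inverting a unitriangular matrix gives (1).

If $[u,w]$ is minimal, then $y\rho-y'\rho=\sum_A\sum_{a\in A}a\,(\hat t_{y(a)}-\hat t_{y'(a)})$.
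By Lemma~\ref{L:flatten}, the recursion~\eqref{E:Chevalley} is then the equivariant Monk formula in $\prod_AS_{|A|}$ for the class $-\sum_A\sum_{a\in A}a\,x_a$.
Here the positions of $S_{|A|}$ are indexed by $A$.
Hence $g(y,y')=\prod_Ag(y_A,y'_A)$.
The same holds for $\bar g$, and (2) follows.
\end{proof}

\subsection{Bounding the poles}

\begin{lemma}\label{L:poles}
For each $i\in[n]$, the product $\eta_i\prod_{j\in[n]\smallsetminus\{i\}}(t_i-t_j)$ lies in $S$.
\end{lemma}

\begin{proof}
Let $r\geq-1$.
As $D_r$ commutes with the action of $\aS$ on $F$, applying it to coefficients is a derivation of $F[\aS]$.
We have $D_r\Delta_j=-h_r(t_j,t_{j+1})\Delta_j$, so this derivation preserves the nil Hecke ring.
By~\eqref{E:dual}, which uses only that $\xi$ and $e$ are inverse, the coefficient of $\Delta_u$ in $D_r\Delta_w$ is $-\sum_lt_l^{r+1}\eta_l$.
This sum therefore lies in $S$.

Taking $S$-linear combinations, $\sum_lf(t_l)\eta_l\in S$ for every polynomial $f\in S[z]$.
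Choose $f(z)=\prod_{j\neq i}(z-t_j)$.
\end{proof}

For $i$ in the value class $I$, put $\pi_i=\prod_{j\in I\smallsetminus\{i\}}(t_i-t_j)$.
For $i$ and $j$ in different value classes, put
\[
   \beta_{ij}\ =\ \beta_{ji}\ =\ \sum_{y\in[u,w]}\varepsilon(y)\inv_{ij}(y)\ \in\ \calO .
\]

\begin{lemma}\label{L:constants}
Let $I\neq J$ be value classes.
For $i\in I$ and $j\in J$, the product $\pi_i\pi_j\beta_{ij}$ is a constant $\kappa_{IJ}$ that depends only on $I$ and $J$.
It is zero unless $|I|+|J|=m+2$.
For $i\in I$,
\begin{equation}\label{E:eta}
   \eta_i\ =\ \sum_{J\neq I}\frac{\kappa_{IJ}}{\pi_i\prod_{j\in J}(t_i-t_j)} .
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $\xi^u(y)=g(u,y)\,\xi^y(y)$ and use~\eqref{E:diagonal}.
This gives
\[
  \eta_i\ =\ \sum_y\frac{\partial g(u,y)}{\partial t_i}\,\bar g(y,w)\ +\ \sum_y\varepsilon(y)\sum_{j\neq i}\frac{\inv_{ij}(y)}{t_i-t_j}
  \ =\ \theta_i+\sum_{j\notin I}\frac{\beta_{ij}}{t_i-t_j}.
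\]
Here $\theta_i$ collects the first sum and the terms with $j\in I$.
By Lemma~\ref{L:g}, it lies in $\calO$, and it is homogeneous of degree $-m-1$.

In the polynomial of Lemma~\ref{L:poles}, replace $t_j$ by $t_j-\tau$ for all $j\notin I$.
This substitution fixes $\calO$, so
\begin{equation}\label{E:tau}
  \pi_i\theta_i\prod_{j\notin I}(\tau+t_i-t_j)\ +\ \sum_{j\notin I}\pi_i\beta_{ij}\prod_{j'\notin I\cup\{j\}}(\tau+t_i-t_{j'})\ \in\ S[\tau].
\end{equation}
The coefficient of $\tau^{n-|I|}$ is $\pi_i\theta_i$, which is therefore a polynomial.
Its degree $|I|-2-m$ is negative by~\eqref{E:rank}.
Hence $\theta_i=0$.

Next, set $\tau=t_j-t_i$ in~\eqref{E:tau}, for $j\in J$.
We find that
\[
   \pi_i\,\beta_{ij}\prod_{j'\notin I\cup\{j\}}(t_j-t_{j'})\ \in\ S.
\]
The factors with $j'\notin J$ are prime to the denominator of every element of $\calO$.
Thus $\kappa_{ij}\vcentcolon=\pi_i\pi_j\beta_{ij}$ is a polynomial.
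Its degree is $|I|+|J|-2-m$, which is at most zero by~\eqref{E:rank}.
So $\kappa_{ij}$ is a constant, and it vanishes unless $|I|+|J|=m+2$.

The coefficient of $\tau^{n-|I|-1}$ in~\eqref{E:tau} is now $\sum_{j\notin I}\kappa_{ij}/\pi_j$.
For distinct $j,j'\in J$, it has no pole along $t_j=t_{j'}$, which forces $\kappa_{ij}=\kappa_{ij'}$.
By symmetry, $\kappa_{ij}$ is also independent of $i\in I$.
Finally,~\eqref{E:eta} follows from the partial fraction expansion
\[
  \sum_{j\in J}\frac{1}{\pi_j\,(t_i-t_j)}\ =\ \prod_{j\in J}\frac{1}{t_i-t_j}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:derivative}}
By~\eqref{E:rank}, the equality $|I|+|J|=m+2$ holds exactly when $[u,w]$ is minimal and $I,J$ are the reductions of $u(A),u(B)$ for a full pair of blocks $\{A,B\}$.
In view of Lemma~\ref{L:constants}, it remains to show that $\kappa_{IJ}=\kappa(A,B)$ in this case.

Choose any $i\in u(A)$ and $j\in u(B)$.
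For $y\in[u,w]$, the number $\inv_{ij}(y)$ depends only on the positions $a=y^{-1}(i)\in A$ and $b=y^{-1}(j)\in B$.
By Lemmas~\ref{L:flatten} and~\ref{L:g}(2),
\begin{equation}\label{E:final}
  \kappa_{IJ}\ =\ \sum_{a\in A}\sum_{b\in B}\mu_A(a)\,\mu_B(b)\,\inv\bigl((a,i),(b,j)\bigr),
  \qquad
  \mu_A(a)\ \vcentcolon=\ \pi_i\sum_{y_A\,:\,y(a)=i}\varepsilon_A(y_A),
\end{equation}
and $\mu_B$ is defined in the same way using $j$.
If $A$ is a singleton, then $\mu_A(a)=1$.

Suppose that $|A|>1$, and let $a$ be the $k$-th smallest element of $A$.
In $H_T^*\Fl_{|A|}$, with variables $t_l$ for $l\in u(A)$, consider the class
\[
   f\ =\ \prod_{l\in u(A)\smallsetminus\{i\}}(x_k-t_l).
\]
Its restriction to $y_A$ is $\pi_i$ if $y(a)=i$, and is zero otherwise.
Since $\xi$ and $e$ are inverse matrices, $\mu_A(a)$ is the coefficient of $\frakS_{w_A}(x;t)$ in $f\cdot\frakS_{u_A}(x;t)$.

The degree of $f$ is $|A|-1=\ell(w_A)-\ell(u_A)$, so this coefficient is a constant and we may set $t=0$.
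Thus $\mu_A(a)$ is the coefficient of $\frakS_{w_A}$ in $x_k^{|A|-1}\frakS_{u_A}$.
Write $x_k^{|A|-1}$ as the difference of the power sums in the first $k$ and the first $k-1$ variables, and apply Proposition~\ref{P:MN}.
If $A$ is not a ribbon, then $\mu_A=0$.
If $A$ is a ribbon of height $h$, then $\mu_A$ is $(-1)^{h-1}$ at the left end of the gap, $(-1)^h$ at the right end, and zero elsewhere.

These are the weights of the marked points, so~\eqref{E:final} agrees with~\eqref{E:kappa}.
As $i$ and $j$ were arbitrary, the last assertion of the theorem also follows.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BSZ} J.~Bandlow, A.~Schilling, and M.~Zabrocki, \emph{The Murnaghan--Nakayama rule for $k$-Schur functions}, J. Combin. Theory Ser. A \textbf{118} (2011).

\bibitem{BBCSS} C.~Benedetti, N.~Bergeron, L.~Colmenarejo, F.~Saliola, and F.~Sottile, \emph{A quantum Murnaghan--Nakayama rule for the flag manifold}, arXiv:2406.05311.

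\bibitem{BS} N.~Bergeron and F.~Sottile, \emph{Schubert polynomials, the Bruhat order, and the geometry of flag manifolds}, Duke Math. J. \textbf{95} (1998).

\bibitem{Billey} S.~Billey, \emph{Kostant polynomials and the cohomology ring for $G/B$}, Duke Math. J. \textbf{96} (1999).

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BuSh} V.~M. Buchstaber and A.~V. Shokurov, \emph{The Landweber--Novikov algebra and formal vector fields on the line}, Funct. Anal. Appl. \textbf{12} (1978).

\bibitem{CM} L.~Colmenarejo and N.~Mayers, \emph{The quantum $k$-Bruhat order}, arXiv:2601.03437.

\bibitem{Dam} P.~A. Damianou, \emph{Master symmetries and $R$-matrices for the Toda lattice}, Lett. Math. Phys. \textbf{20} (1990).

\bibitem{DZ} H.~Duan and X.~Zhao, \emph{A unified formula for Steenrod operations in flag manifolds}, Compos. Math. \textbf{143} (2007).

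\bibitem{Dyer} M.~Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compos. Math. \textbf{78} (1991).

\bibitem{FGX} N.~J.~Y. Fan, P.~L. Guo, and R.~Xiong, \emph{Pieri and Murnaghan--Nakayama type rules for Chern classes of Schubert cells}, arXiv:2211.06802.

\bibitem{FGP} S.~Fomin, S.~Gelfand, and A.~Postnikov, \emph{Quantum Schubert polynomials}, J. Amer. Math. Soc. \textbf{10} (1997).

\bibitem{GG} C.~Gaetz and Y.~Gao, \emph{A combinatorial duality between the weak and strong Bruhat orders}, J. Combin. Theory Ser. A \textbf{171} (2020).

\bibitem{HPSW} Z.~Hamaker, O.~Pechenik, D.~Speyer, and A.~Weigandt, \emph{Derivatives of Schubert polynomials and proof of a determinant conjecture of Stanley}, Algebr. Comb. \textbf{3} (2020).

\bibitem{HY} R.~Hodges and H.~Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem{KK} B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. \textbf{62} (1986).

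\bibitem{Kumar} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progress in Mathematics 204, Birkh\"auser, 2002.

\bibitem{Lam08} T.~Lam, \emph{Schubert polynomials for the affine Grassmannian}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem{Lam26} T.~Lam, \emph{A combinatorial rule for Schubert multiplication}, arXiv:2612.22673.

\bibitem{LS} T.~Lam and M.~Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. \textbf{204} (2010).

\bibitem{Lee} S.~J. Lee, \emph{Combinatorial description of the cohomology of the affine flag variety}, arXiv:1506.02390.

\bibitem{Lenart} C.~Lenart, \emph{The combinatorics of Steenrod operations on the cohomology of Grassmannians}, Adv. Math. \textbf{136} (1998).

\bibitem{MS} A.~Morrison and F.~Sottile, \emph{Two Murnaghan--Nakayama rules in Schubert calculus}, Ann. Comb. \textbf{22} (2018), arXiv:1507.06569.

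\bibitem{Wood} R.~M.~W. Wood, \emph{Differential operators and the Steenrod algebra}, Proc. London Math. Soc. \textbf{75} (1997).

\end{thebibliography}

\end{document}
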